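\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal{D}}

\title{A Short Proof of Rigidity for the Static Minkowski Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harvie and Wang proved that an asymptotically flat static manifold of dimension
$3\le n\le 7$ which saturates McCormick's Minkowski inequality, and whose boundary
is CMC or equipotential, is the exterior of a Schwarzschild coordinate sphere. We
give a short proof of their theorem. Each leaf of the umbilical foliation in the
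equality case minimizes the Minkowski deficit, and the resulting Euler--Lagrange
equation lets us integrate the static equations by hand. This replaces their
blow-down, compactness and parabolic uniqueness arguments. It also makes no use of
the boundary condition.
\end{abstract}

\section{Introduction}

A \textit{static potential} on a Riemannian manifold $(M^n,g)$ is a function $V$,
positive in the interior, such that
\begin{equation}\label{static}
\nabla^2_g V=V\Ric_g,\qquad \Delta_g V=0 .
\end{equation}
These are the vacuum Einstein equations for the spacetime metric $-V^2d\tau^2+g$.
The model solution is the Schwarzschild manifold of mass $m\in\mathbb{R}$,
\begin{equation}\label{schwarzschild}
g_m=V_m^{-2}dr^2+r^2\sigma^{\mathbb{S}^{n-1}},\qquad
V_m=\sqrt{1-2mr^{2-n}},\qquad r>r_m=(\max\{0,2m\})^{\frac1{n-2}} .
\end{equation}

In \cite{HW1}, Harvie and Wang recognize \eqref{schwarzschild} among asymptotically
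flat static manifolds through the equality case of a Minkowski-type inequality.
Their uniqueness theorems for static extensions and photon surfaces rest on this
criterion. The purpose of this note is to prove the criterion by an elementary
variational argument.

\subsection{Main Results}
Definitions are collected in Section 2. We write $w_{n-1}$ for the area of the unit
sphere $\mathbb{S}^{n-1}$.

Building on work of Brendle--Hung--Wang \cite{BHW} and Wei \cite{Wei}, McCormick
used inverse mean curvature flow (IMCF) to prove the following. We state it in the
form which is also the starting point of \cite{HW1}.

\begin{theorem}[\cite{Mc}, Static Minkowski Inequality]\label{minkowski}
Let $(M^n,g,V)$, $3\le n\le7$, be an asymptotically flat static system of ADM mass
$m$. Let $\Sigma$ be an outer-minimizing connected component of $\partial M$, and
assume that any other components are closed minimal hypersurfaces. Then
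\begin{equation}\label{inequality}
\frac1{(n-1)w_{n-1}}\int_\Sigma VH\,d\sigma+2m\ \ge\ r_0^{\,n-2},
\qquad\text{where}\quad r_0=\left(\frac{|\Sigma|}{w_{n-1}}\right)^{\frac1{n-1}} .
\end{equation}
Equality holds exactly when $\partial M=\Sigma$ and $M$ is foliated by a smooth
solution of IMCF which starts at $\Sigma$ and has totally umbilical leaves.
\end{theorem}

This says nothing about the intrinsic geometry of the leaves or the speed of the
flow. The main theorem of \cite{HW1} determines both.

\begin{theorem}[\cite{HW1}, Theorem 1.2]\label{rigidity}
In the setting of Theorem \ref{minkowski}, assume that on $\Sigma$ either
\begin{itemize}
\item $H$ is a positive constant, or
\item $V$ is a positive constant.
\end{itemize}
Then \eqref{inequality} is an equality if and only if $(M^n,g)$ is isometric to the
region $\{r\ge r_0\}$ of the Schwarzschild manifold of mass $m$.
\end{theorem}

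The proof in \cite{HW1} has three parts. The leaves are shown to be round by means
of the blow-down lemma of Huisken--Ilmanen \cite{HI} and a compactness argument for
isometric embeddings. Uniqueness for a quasi-linear parabolic equation then carries
constant mean curvature from $\Sigma$ to every leaf. Finally, a separate argument
reduces the equipotential case to the CMC case.

In the sequel \cite{HW2}, Harvie and Wang remove the boundary condition. They again
show that the leaves are round, and then classify static quasi-spherical metrics
through asymptotic expansions and spherical harmonics. For the asymptotically
locally hyperbolic analogue, they use instead the equality case of the substatic
Heintze--Karcher inequality \cite{HW3}.

We obtain Theorem \ref{rigidity} from the next statement, which has no boundary
condition. The statement can also be read off from \cite{HW2}; our contribution is
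the proof. Apart from Theorem \ref{minkowski} and the basic formulas of hypersurface
geometry, it needs only the equality case of Bishop's volume comparison theorem.

\begin{theorem}[Rigidity of Umbilical Foliations]\label{foliation}
Let $(M^n,g,V)$, $3\le n\le7$, be an asymptotically flat static system of ADM mass
$m$ with connected boundary $\Sigma$. If $M$ is foliated by a smooth solution of
IMCF which starts at $\Sigma$ and has totally umbilical leaves, then $(M^n,g)$ is
isometric to the region $\{r\ge r_0\}$ of \eqref{schwarzschild}, and $V=V_m$.
\end{theorem}

\begin{remark}
Like \cite{HW1}, we take the smooth foliation from Theorem \ref{minkowski}. It is
noted in \cite{HW2} that smoothness of the weak flow is a more delicate matter
without a boundary condition, and it is proved there for large times. We add nothing
on that point. Nor do we reprove the classification of quasi-spherical static
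metrics in \cite{HW2}, which assumes no asymptotics.
\end{remark}

\subsection{Outline}
Section 2 contains three routine lemmas, and Section 3 contains the proof. The idea
is to apply \eqref{inequality} to perturbations of the leaves, in both directions.
Each leaf is then a critical point of the deficit, which gives a pointwise
first-order equation for $V$. Together with the Codazzi equation, this shows that
$r^{n-1}V^{\frac{2(n-1)}{n-2}}$ is a radial function plus a function $f$ on
$\Sigma$. The tangential static equation forces $f$ to be constant, and only an ODE
remains.

Using a first variation to study an equality case is a familiar device. See Guan--Li
\cite{GL} for the quermassintegral inequalities, and recently Wan--Wang \cite{WW}
for the Gibbons--Penrose inequality. The computation in Lemma \ref{variation} is the
one behind the monotonicity formulas of \cite{BHW} and \cite{Mc}. The gauge
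\eqref{gauge} and the pairing of the Codazzi equation with \eqref{static} come from
\cite{HW1}, and \cite{HW2} studies the mixed and tangential static equations in this
gauge when the leaves are round. To our knowledge, the use of the Euler--Lagrange
equation and the separation of variables are new for this problem.

\section{Preliminaries}

For a hypersurface $S$, let $\sigma$ be the induced metric, $\nu$ the unit normal
pointing to infinity, $h(Y,Z)=\langle\nabla_Y\nu,Z\rangle$ the second fundamental
form, and $H$ its trace. We use the standard formulas for a variation with normal
velocity $\psi\nu$ \cite[Theorem 3.2]{HP}:
\begin{equation}\label{evolution}
\begin{gathered}
\dot\sigma=2\psi h,\qquad \dot h=-\nabla^2_\sigma\psi+\psi(h^2-K),\\
\dot H=-\Delta_\sigma\psi-\big(|h|^2+\Ric_g(\nu,\nu)\big)\psi .
\end{gathered}
\end{equation}
Here $(h^2)_{ij}=h_{ik}\sigma^{kl}h_{lj}$ and $K(Y,Z)=\langle R(Y,\nu)\nu,Z\rangle$.

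\subsection{Asymptotically Flat Static Systems}
An \textit{asymptotically flat static system} $(M^n,g,V)$ is a connected solution of
\eqref{static} with compact boundary and with the following property. The complement
of some compact set is diffeomorphic to the exterior of a ball in $\mathbb{R}^n$,
and in this chart $g_{ij}-\delta_{ij}=O_2(|x|^{-q})$ for some $q>\frac{n-2}2$ and
$V\to1$ as $|x|\to\infty$.

The ADM mass $m$ depends only on the end. Hence the exterior of a closed
hypersurface $S$ enclosing $\partial M$ is again such a system, with the same mass.
Put $r_S=(|S|/w_{n-1})^{\frac1{n-1}}$ and define the \textit{deficit}
\[
\D(S)=\int_S VH\,d\sigma-(n-1)w_{n-1}\big(r_S^{\,n-2}-2m\big).
\]
Theorem \ref{minkowski}, applied to the exterior of $S$, says that $\D(S)\ge0$
whenever $S$ is connected and outer-minimizing.

\begin{lemma}[First Variation of the Deficit]\label{variation}
If $S$ is totally umbilical, then under a variation with normal velocity $\psi\nu$,
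\[
\dot\D=\int_S\psi H\left(2\,\partial_\nu V+\frac{n-2}{n-1}VH-\frac{n-2}{r_S}\right)d\sigma .
\]
\end{lemma}

\begin{proof}
Splitting $\Delta_gV=0$ along $S$ and using $\nabla_g^2V(\nu,\nu)=V\Ric_g(\nu,\nu)$
gives $\Delta_\sigma V+V\Ric_g(\nu,\nu)=-H\partial_\nu V$. By \eqref{evolution} and
integration by parts, the variation of $\int_SVH\,d\sigma$ is therefore
\begin{multline*}
\int_S\psi\Big(H\partial_\nu V-\Delta_\sigma V-V\Ric_g(\nu,\nu)+V(H^2-|h|^2)\Big)d\sigma\\
=\int_S\psi\Big(2H\partial_\nu V+\frac{n-2}{n-1}VH^2\Big)d\sigma .
\end{multline*}
The variation of $|S|$ is $\int_S\psi H\,d\sigma$, so that of
$(n-1)w_{n-1}r_S^{\,n-2}$ is $\frac{n-2}{r_S}\int_S\psi H\,d\sigma$.
\end{proof}

\subsection{Inverse Mean Curvature Flow}
From now on, $(M^n,g,V)$ is as in Theorem \ref{foliation}. Thus there is a
diffeomorphism $X:\Sigma\times(0,\infty)\to M\setminus\Sigma$ with
$\partial_tX=H^{-1}\nu$ and $H>0$, whose leaves $\Sigma_t=X(\Sigma,t)$ are umbilical
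and converge to $\Sigma$ in $C^1$ as $t\to0$. No further regularity at $t=0$ will be
needed.

By \eqref{evolution}, $\partial_t\sigma=\frac2{n-1}\sigma$. So $\Sigma_t$ has area
radius $r=r_0e^{\frac t{n-1}}$, and $\gamma=r^{-2}\sigma$ is a fixed metric on
$\Sigma$ of volume $w_{n-1}$. In the coordinates
$(y,r)\in\Sigma\times(r_0,\infty)$,
\begin{equation}\label{gauge}
g=N^2dr^2+r^2\gamma,\qquad N=\frac{n-1}{rH}>0,\qquad
\nu=\frac1N\,\partial_r,\qquad h=\frac rN\,\gamma .
\end{equation}
At this stage $N$ and $V$ may depend on both variables, and $\gamma$ is unknown. We
write $d_\Sigma$ for the differential along the leaves.

\begin{lemma}[Mixed and Tangential Static Equations]\label{components}
In the gauge \eqref{gauge},
\begin{align}
r\,d_\Sigma(\partial_\nu V)&=N^{-1}d_\Sigma V-(n-2)V\,d_\Sigma(N^{-1}),\label{mixed}\\
\Ric_\gamma&=\frac{\nabla^2_\gamma V}{V}+\frac{\nabla^2_\gamma N}{N}
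+\frac1{N^2}\Big(n-2+r\,\partial_r\log\frac VN\Big)\gamma .\label{tangential}
\end{align}
\end{lemma}

\begin{proof}
On vectors tangent to a leaf, the Codazzi equation and the definition of $h$ give
\begin{align*}
\Ric_g(\nu,\cdot)&=\dv_\sigma h-d_\Sigma H=-\frac{n-2}{r}\,d_\Sigma(N^{-1}),\\
\nabla_g^2V(\nu,\cdot)&=d_\Sigma(\partial_\nu V)-\frac1{rN}\,d_\Sigma V .
\end{align*}
Substituting into \eqref{static} yields \eqref{mixed}.

For the tangential part, the Gauss equation reads $\Ric_g=\Ric_\gamma+K+h^2-Hh$. By
\eqref{evolution} with $\psi=N$, we have
$K=h^2-N^{-1}(\partial_rh+\nabla^2_\gamma N)$. Moreover,
\[
h^2=N^{-2}\gamma,\qquad Hh=(n-1)N^{-2}\gamma,\qquad
N^{-1}\partial_rh=N^{-2}(1-r\,\partial_r\log N)\gamma .
\]
Hence, on tangent vectors,
\begin{align*}
\Ric_g&=\Ric_\gamma-N^{-1}\nabla^2_\gamma N-N^{-2}(n-2-r\,\partial_r\log N)\gamma,\\
\nabla_g^2V&=\nabla^2_\gamma V+(\partial_\nu V)h
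=\nabla^2_\gamma V+N^{-2}r(\partial_rV)\gamma .
\end{align*}
Substituting into \eqref{static} yields \eqref{tangential}.
\end{proof}

\subsection{Outer-Minimizing Sets}
A closed hypersurface is \textit{outer-minimizing} if no hypersurface enclosing it
has smaller area. The usual calibration argument shows that the leaves have this
property and keep it under small perturbations.

\begin{lemma}[Perturbations of a Leaf]\label{perturb}
Let $\rho>r_0$ and $\phi\in C^\infty(\Sigma)$. The graph
$S_\epsilon=\{r=\rho+\epsilon\phi(y)\}$ is outer-minimizing for all sufficiently
small $|\epsilon|$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty((r_0,\infty))$ equal to $1$ near $\rho$. Set
$u=r-\epsilon\chi(r)\phi(y)$ and $Z=\nabla u/|\nabla u|$. When $\epsilon=0$ we have
$\partial_ru=1$ and $\dv Z=H>0$. Since $u$ changes only on a fixed compact set, both
$\partial_ru>0$ and $\dv Z>0$ persist for small $|\epsilon|$. Then
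$S_\epsilon=\{u=\rho\}$, and its unit normal is $Z$. If $S'$ encloses $S_\epsilon$
and $\Omega$ is the region between them, the divergence theorem and $|Z|=1$ give
\[
0\le\int_\Omega\dv Z\le|S'|-|S_\epsilon| .\qedhere
\]
\end{proof}

\section{A Variational Approach}

We now prove Theorems \ref{foliation} and \ref{rigidity}. The first step turns the
integral inequality into a pointwise equation.

\begin{proposition}[The Euler--Lagrange Equation]\label{critical}
Every leaf has zero deficit, and on $\Sigma\times(r_0,\infty)$,
\begin{equation}\label{EL}
2r\,\partial_rV+(n-2)V=(n-2)N .
\end{equation}
\end{proposition}

\begin{proof}
Take $S_\epsilon$ as in Lemma \ref{perturb}. That lemma and Theorem \ref{minkowski}
give $\D(S_\epsilon)\ge0$ for small $\epsilon$ of either sign. The exterior of the
leaf $S_0$ is itself foliated by a smooth umbilical IMCF, so $\D(S_0)=0$ by the
equality statement of Theorem \ref{minkowski}. Thus
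$\epsilon\mapsto\D(S_\epsilon)$ has a local minimum at $0$.

The normal speed $\psi=N\phi$ of this variation is an arbitrary smooth function, and
$H>0$. Lemma \ref{variation} therefore gives
\[
2\,\partial_\nu V+\frac{n-2}{n-1}VH=\frac{n-2}{r}
\]
on every leaf. Multiplying by $rN$ and using \eqref{gauge}, we obtain \eqref{EL}.
\end{proof}

The second step is a local computation with \eqref{mixed}, \eqref{tangential} and
\eqref{EL}.

\begin{proposition}[Separation of Variables]\label{radial}
The functions $V$ and $N$ depend only on $r$.
\end{proposition}

\begin{proof}
Write \eqref{EL} as $r\,\partial_\nu V=\frac{n-2}2(1-VN^{-1})$ and insert it into
\eqref{mixed}. This gives
\[
-\frac{n-2}2\Big(N^{-1}d_\Sigma V+V\,d_\Sigma(N^{-1})\Big)
=N^{-1}d_\Sigma V-(n-2)V\,d_\Sigma(N^{-1}),
\]
that is, $n\,d_\Sigma\log V+(n-2)\,d_\Sigma\log N=0$. As $\Sigma$ is connected,
\begin{equation}\label{lapse}
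NV^{\frac n{n-2}}=c(r)>0 .
\end{equation}

Now let $W=r^{n-1}V^{\frac{2(n-1)}{n-2}}$. (This is the area density of the leaves
in the conformal metric $V^{\frac4{n-2}}g$ of \cite[Section 4]{HW1}.) By \eqref{EL}
and \eqref{lapse},
\[
\partial_rW=\frac{n-1}{n-2}\,r^{n-2}V^{\frac n{n-2}}\big((n-2)V+2r\,\partial_rV\big)
=(n-1)r^{n-2}c(r).
\]
The right-hand side is positive and independent of $y$. Hence
\begin{equation}\label{split}
W(y,r)=s(r)+f(y),\qquad s'>0,
\end{equation}
for smooth functions $s$ and $f$. It remains to show that $f$ is constant.

On each leaf, $V$ and $N$ are constant multiples of $W^a$ and $W^b$, where
$a=\frac{n-2}{2(n-1)}$ and $b=-\frac n{2(n-1)}$. For any exponent $p$,
\[
W^{-p}\,\nabla^2_\gamma(W^p)=p\,\frac{\nabla^2_\gamma f}{W}
+p(p-1)\,\frac{df\otimes df}{W^2}.
\]
We have $a+b=-\frac1{n-1}$ and $a(a-1)+b(b-1)=\frac{n^2}{2(n-1)^2}$. Denote by
$T^\circ$ the $\gamma$-trace-free part of a symmetric tensor $T$. The trace-free
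part of \eqref{tangential}, multiplied by $W^2$, becomes
\[
W^2\,(\Ric_\gamma)^\circ+\frac W{n-1}\,(\nabla^2_\gamma f)^\circ
-\frac{n^2}{2(n-1)^2}\,(df\otimes df)^\circ=0 .
\]
Fix $y\in\Sigma$ and let $r$ vary. The three tensors above do not change, while $W$
runs through an interval by \eqref{split}. So every coefficient of this polynomial
in $W$ vanishes, and in particular
\[
0=|(df\otimes df)^\circ|_\gamma^2=\frac{n-2}{n-1}\,|df|_\gamma^4 .
\]
Thus $f$ is constant. It follows that $W$, $V$ and, by \eqref{lapse}, $N$ depend
only on $r$.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem \ref{rigidity}, with the flow smooth up to $t=0$,
one can stop at \eqref{split}. Indeed, \eqref{lapse} shows that a CMC boundary is
equipotential, and then \eqref{split} at $r=r_0$ shows that $f$ is constant. The
last paragraph of the proof is all it costs to drop the boundary condition.
\end{remark}

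It remains to identify the radial functions and the metric $\gamma$. For the latter
we use Bishop's theorem \cite[Section III.4]{Ch}: \textit{a closed connected
Riemannian manifold $(\Sigma^k,\gamma)$, $k\ge2$, with
$\Ric_\gamma\ge(k-1)\gamma$ has volume at most $w_k$, with equality only if it is
isometric to the unit sphere.}

\begin{proof}[Proof of Theorem \ref{foliation}]
By Proposition \ref{radial} and \eqref{gauge}, the integral of $VH$ over the leaf of
radius $r$ equals $(n-1)w_{n-1}r^{n-2}\,V/N$. Since that leaf has zero deficit,
\[
\frac VN=1-2mr^{2-n}=V_m^2\qquad\text{for } r>r_0 .
\]
In particular $r_0\ge r_m$. Equation \eqref{EL} now reads
\[
\partial_r\log V=\frac{n-2}{2r}\big(V_m^{-2}-1\big)=\partial_r\log V_m .
\]
Both $V$ and $V_m$ tend to $1$ as $r\to\infty$, so $V=V_m$ and $N=V_m^{-1}$. With
these values, \eqref{tangential} becomes
\[
\Ric_\gamma=\big((n-2)V_m^2+r\,\partial_r(V_m^2)\big)\gamma=(n-2)\gamma .
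\]
Because $\gamma$ has volume $w_{n-1}$, Bishop's theorem shows that $(\Sigma,\gamma)$
is the unit sphere. Therefore \eqref{gauge} is the metric $g_m$ on $\{r>r_0\}$.
Passing to metric completions identifies $M$ with $\{r\ge r_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Suppose that \eqref{inequality} is an equality. By Theorem \ref{minkowski},
$\partial M=\Sigma$ and $M$ is foliated by a smooth umbilical IMCF. Theorem
\ref{foliation} then identifies $(M^n,g)$ with the Schwarzschild region
$\{r\ge r_0\}$ of mass $m$. Either boundary condition forces $r_0>r_m$, since $H$
and $V_m$ both vanish on a Schwarzschild horizon.

Conversely, the coordinate spheres $\{r=r_0e^{\frac t{n-1}}\}$ foliate this region
by a smooth umbilical IMCF, so equality holds by Theorem \ref{minkowski}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHW} S. Brendle, P.-K. Hung and M.-T. Wang, \textit{A Minkowski inequality
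for hypersurfaces in the anti-de Sitter--Schwarzschild manifold}, Comm. Pure Appl.
Math. \textbf{69} (2016), 124--144.

\bibitem{Ch} I. Chavel, \textit{Riemannian Geometry: A Modern Introduction}, 2nd
ed., Cambridge University Press, 2006.

\bibitem{GL} P. Guan and J. Li, \textit{The quermassintegral inequalities for
$k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009), 1725--1732.

\bibitem{HW1} B. Harvie and Y.-K. Wang, \textit{A rigidity theorem for
asymptotically flat static manifolds and its applications}, arXiv:2305.08570.

\bibitem{HW2} B. Harvie and Y.-K. Wang, \textit{Quasi-spherical metrics and the
static Minkowski inequality}, arXiv:2403.06216.

\bibitem{HW3} B. Harvie and Y.-K. Wang, \textit{On the geometry and uniqueness of
asymptotically locally hyperbolic static vacuum black holes}, arXiv:2509.18026.

\bibitem{HI} G. Huisken and T. Ilmanen, \textit{The inverse mean curvature flow and
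the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001),
353--437.

\bibitem{HP} G. Huisken and A. Polden, \textit{Geometric evolution equations for
hypersurfaces}, in Calculus of Variations and Geometric Evolution Problems, Lecture
Notes in Math. \textbf{1713}, Springer, 1999, 45--84.

\bibitem{Mc} S. McCormick, \textit{On a Minkowski-like inequality for asymptotically
flat static manifolds}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4039--4046.

\bibitem{WW} J. Wan and Y. Wang, \textit{The Gibbons--Penrose inequality in
Minkowski spacetime}, arXiv:2611.08609.

\bibitem{Wei} Y. Wei, \textit{On the Minkowski-type inequality for outward
minimizing hypersurfaces in Schwarzschild space}, Calc. Var. Partial Differential
Equations \textbf{57} (2018), Paper No. 46.

\end{thebibliography}

\end{document}
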